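\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{splitTheorem}{Splitting Theorem}
\newtheorem*{co1}{Corollary 1}
\newtheorem*{co2}{Corollary 2}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{propo}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Hyperbolicity or homoclinic tangencies for automorphisms of $\C^{k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every complex dimension, homoclinic tangencies are the only obstruction to hyperbolicity when perturbations may depend periodically on time. Let $f$ be a regular polynomial automorphism of $\C^k$, or any automorphism restricted to an isolated invariant set. Then either its chain recurrent set is hyperbolic, or some composition of arbitrarily small affine perturbations of $f$ has a quadratic homoclinic tangency. Unlike in real dynamics, heterodimensional cycles are not needed. This rests on a theorem about $f$ itself: the finest dominated splitting of a chain class has at most one non-hyperbolic bundle, and this bundle is never a line. To prove these results, we maximize a plurisubharmonic function, corrected by a barrier, over periodic pseudo-orbits.
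\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two mechanisms are classically responsible for the robust failure of hyperbolicity. The first is the homoclinic tangency, which leads to the Newhouse phenomenon \cite{N}. The second, available from dimension 3 on, is the heterodimensional cycle. It goes back to Abraham and Smale \cite{AS}, and it is made robust by the blenders of Bonatti and D\'iaz \cite{BD}. Palis conjectured that every diffeomorphism can be approximated by one which is hyperbolic or displays one of these two configurations \cite{P}. In the $C^1$ topology, Pujals and Sambarino proved this for surfaces \cite{PS}; see \cite{CP,CSY} for higher dimensions. In real dynamics, cycles cannot be removed from the statement. Indeed, there are robustly non-hyperbolic transitive diffeomorphisms with a splitting $E^s\oplus E^c\oplus E^u$ where $E^c$ is a line \cite{M1,BD}, and such a splitting forbids tangencies.

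\medskip

Both mechanisms occur for polynomial automorphisms. Buzzard obtained persistent tangencies in $\C^2$ \cite{Bu}. Biebler used a complex blender to obtain them in degree 2 in $\C^3$ \cite{B1}, and later constructed robust heterodimensional cycles in $\C^3$ \cite{B2}. It is then natural to ask whether these examples account for every failure of hyperbolicity, and whether the second mechanism can exist without the first.

\medskip

The results we know in this direction concern $\C^2$. Dujardin and Lyubich showed that tangencies are dense in the bifurcation locus of moderately dissipative H\'enon maps \cite{DL}. Under the same assumption on the Jacobian, Lyubich and Peters showed that a dominated splitting on the Julia set implies hyperbolicity in the absence of parabolic cycles \cite{LP}. Related criteria are given in \cite{V,BeD}. The proofs in \cite{DL,LP} rely on the growth of subharmonic functions along one-dimensional stable manifolds.

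\subsection{Results and outline}

Let $f$ be a holomorphic automorphism of $\C^k$, $k\ge2$. A compact set $N$ is \emph{isolating} if $\bigcap_{n\in\Z}f^n(N)\subset\inte N$. The main example is a large closed ball when $f$ is a H\'enon map, or more generally a regular polynomial automorphism, since the bounded orbits then form a compact set \cite{S}.

We write $x\sim y$ if for every $\rho>0$ some periodic $\rho$-pseudo-orbit in $N$ contains both $x$ and $y$. The \emph{chain recurrent set} is $\RR=\{x: x\sim x\}$, and the equivalence classes of $\sim$ in $\RR$ are the \emph{chain classes}. Hyperbolicity of $\RR$ is the usual way to express Axiom A together with the no-cycle condition.

\begin{dfn}
An \emph{$\varepsilon$-perturbation} of $f$ is a map $L\circ f$, where $L$ is an affine automorphism with $|L(z)-z|<\varepsilon$ for $|z|\le1$. An \emph{$\varepsilon$-composition} is a map $G=f_n\circ\cdots\circ f_1$, where the $f_j$ are $\varepsilon$-perturbations. A point is \emph{confined} if its full orbit under the periodic sequence $\dots,f_1,\dots,f_n,f_1,\dots$ stays in $N$.
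\end{dfn}

\begin{mainTheorem}
Let $f$ be an automorphism of $\C^k$ and let $N$ be an isolating compact set. Exactly one of the following holds:
\begin{enumerate}
\item the chain recurrent set $\RR$ is hyperbolic;
\item for every $\varepsilon>0$, some $\varepsilon$-composition has a confined saddle fixed point whose stable and unstable manifolds have a confined point of quadratic tangency.
\end{enumerate}
\end{mainTheorem}

There is no assumption on the dimension, the Jacobian or the indices. If $f$ is polynomial, then every factor $f_j$ has the same degree as $f$. The perturbations do depend on time, as in the work of Franks \cite{F}. We do not prove the Palis conjecture itself, which would require all the $f_j$ to be equal, and we do not claim that the tangency is robust.

\medskip

The key step involves no perturbation in its statement.

\begin{splitTheorem}
Let $f$ and $N$ be as above and let $C$ be a chain class which is not hyperbolic. Then there is a dominated splitting $E^s\oplus E^c\oplus E^u$ over $C$ such that:
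\begin{enumerate}
\item $E^s$ is uniformly contracted and $E^u$ is uniformly expanded (either may be zero);
\item $\dim_\C E^c\ge2$, and $E^c$ has no non-trivial dominated splitting.
\end{enumerate}
\end{splitTheorem}

\begin{co1}
If $E\oplus F$ is a dominated splitting over a chain class, then $E$ is uniformly contracted or $F$ is uniformly expanded. Every complex line bundle appearing in a dominated splitting over a chain class is uniformly contracted or uniformly expanded.
\end{co1}

\begin{co2}
Let $f$ be a regular polynomial automorphism of $\C^3$ with a heterodimensional cycle or a non-hyperbolic periodic point. Then the corresponding chain class has no dominated splitting into three lines, and for every $\varepsilon>0$ some $\varepsilon$-composition has a quadratic homoclinic tangency.
\end{co2}

So the partially hyperbolic examples of \cite{M1,BD} have no isolated counterpart in $\C^k$. Notice that domination is required on the whole class. For a semi-parabolic H\'enon map this set may be larger than the Julia set, so Corollary 1 does not contain the result of \cite{LP}.

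Both the isolation and the ambient space matter. Let $H$ be a H\'enon map whose set of bounded orbits $K_H$ is a horseshoe, and take the product of $H$ with an irrational rotation. The set $K_H\times\{0\}\subset\C^3$ is chain transitive, non-hyperbolic and has a dominated splitting into lines, but it is not isolated. The set $K_H\times\mathbb P^1$ has the same three properties and is isolated, but it lies in $\C^2\times\mathbb P^1$.

\medskip

Here is the idea of the proof. Periodic pseudo-orbits $x=(x_j)$ of a given period form an open subset of a complex vector space. On this set we maximize
\begin{equation}\label{Phi}
\Phi(x)=\sum_j|x_j|^2-\sum_jB(e_j(x))+\mu\big(\alpha(x)+\beta(x)\big),
\end{equation}
where the $e_j$ are the jumps and $B$ is a barrier. The term $\alpha$ measures the forward growth of a dominated bundle along one half of the period. The term $\beta$ measures the backward growth of a dominating bundle along the other half. Domination makes $\alpha$ and $\beta$ plurisubharmonic. At a maximum, the Levi form of $\sum|x_j|^2$ must therefore be absorbed by that of the barrier. This inequality says that the linearized equation has no approximate solution, so the maximizing pseudo-orbit is hyperbolic. When $\mu$ is large, the first half bounds its index from below and the second half bounds it from above.

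Deriving hyperbolicity from a second variation is familiar for twist maps \cite{AMB}. The passage from a lack of domination to a tangency starts with an argument of Ma\~n\'e \cite{M2}, which was used for this purpose in \cite{PS,W,G}.

\medskip

Section 2 sets up the pseudo-orbits and chooses the size of their jumps. In Section 3 we study the maximum of $\Phi$. In Section 4 we create a quadratic tangency along a finite sequence of perturbations, and in Section 5 we make it homoclinic for a periodic sequence. The main results are proved in Section 6. Appendix A recalls how a quadratic tangency unfolds.

\section{Preliminaries}

\subsection{Chain classes}

We fix $f$, $N$ and a number $R\ge1$ such that $|z|\le R$ on $N\cup f(N)$. The set $\RR$ and the chain classes are compact and invariant, so they lie in $\inte N$.

\begin{lemma}\label{usc}
Let $C$ be a chain class and $V$ a neighborhood of $C$. For small $\rho$, every periodic $\rho$-pseudo-orbit in $N$ which comes $\rho$-close to $C$ is contained in $V$. Likewise, for small $\rho$, all periodic $\rho$-pseudo-orbits in $N$ lie in any given neighborhood of $\RR$.
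\end{lemma}

\begin{proof}
Suppose that $x_i\to x$ and $y_i\to y$, where $x_i$ and $y_i$ lie on a common periodic $\rho_i$-pseudo-orbit in $N$ and $\rho_i\to0$. Replacing an occurrence of $x_i$ by $x$ and an occurrence of $y_i$ by $y$ shows that $x\sim y$. Both statements follow by compactness.
\end{proof}

\subsection{Dominated splittings}

\begin{notation}
The singular values of $A\in \mathrm{GL}_k(\C)$ are $\sigma_1(A)\ge\dots\ge\sigma_k(A)$. We denote by $\mathbf m(A|F)$ the minimum of $|Av|$ over the unit vectors of a subspace $F$.
\end{notation}

An invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated of index $r$} if $\dim_\C F=r$ and, for some $q\ge1$, we have at every point
\begin{equation}\label{dom}
\|Df^q|E\|\le\tfrac12\,\mathbf m(Df^q|F).
\end{equation}
We allow $r=0$ and $r=k$. The zero bundle is regarded as both uniformly contracted and uniformly expanded. We use the following classical facts (see \cite[Appendix B]{BDV}); the third one is the cone field criterion.

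\begin{enumerate}
\item[(D1)] If every orbit carries an invariant splitting satisfying \eqref{dom}, with $q$ and $r$ independent of the orbit, then these splittings are unique and form a continuous splitting.
\item[(D2)] If $E\oplus F$ and $E'\oplus F'$ are dominated of indices $r\le r'$, then $F\subset F'$, $E'\subset E$, and $E'\oplus(E\cap F')\oplus F$ is dominated.
\item[(D3)] Given a dominated splitting of index $r$, there are $K\ge1$ and $\lambda<1$ with the following property. Let $(x_j)_{j\in\Z}$ be a pseudo-orbit with small enough jumps which stays close enough to the invariant set. Put $A_j=Df(x_{j-1})$ and $A_{i,j}=A_j\cdots A_{i+1}$. Then there are unique splittings $\C^k=E_j\oplus F_j$ with $\dim F_j=r$, carried into one another by the $A_j$, such that
$$\|A_{i,j}|E_i\|\le K\lambda^{j-i}\,\mathbf m(A_{i,j}|F_i)\qquad(i<j).$$
The projection $\Pi_j$ onto $E_j$ along $F_j$ satisfies $\|\Pi_j\|,\|I-\Pi_j\|\le K$.
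\end{enumerate}

The splittings and estimates in (D3) do not change if each $A_j$ is multiplied by a non-zero scalar. The same is true of the next lemma.

\begin{lemma}\label{sing}
In the setting of \emph{(D3)}, put $A=A_{i,j}$ and $K_1=2K^3$. Then
\begin{align*}
\sigma_{r+1}(A)&\le\|A\Pi_i\|\le K_1\,\sigma_{r+1}(A)&&\text{if }r<k,\\
\sigma_{r}(A)^{-1}&\le\|A^{-1}(I-\Pi_j)\|\le K_1\,\sigma_{r}(A)^{-1}&&\text{if }r>0.
\end{align*}
\end{lemma}

\begin{proof}
Since $E_i$ has codimension $r$, we have $\sigma_{r+1}(A)\le\|A|E_i\|\le\|A\Pi_i\|\le K\|A|E_i\|$. Let $v\in E_i$ be a unit vector with $|Av|=\|A|E_i\|$. For $w\in F_i$ and $t\in\C$,
$$|A(w+tv)|\ge\frac{|Aw|+|t|\,|Av|}{2K}\ge\frac{|Av|}{2K^2}\,|w+tv|.$$
As $F_i\oplus\C v$ has dimension $r+1$, this gives $\|A|E_i\|\le2K^2\sigma_{r+1}(A)$. The second line is the first one with time reversed.
\end{proof}

\subsection{Chains and loops}\label{setting}

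Until the end of Section 3, we fix a chain class $C$, a point $c\in C$ and two dominated splittings $E\oplus F$ and $E'\oplus F'$ over $C$, of indices $r$ and $r'$. They may be equal. We assume:
\begin{equation}\label{hyp}
E\text{ is not uniformly contracted and }F'\text{ is not uniformly expanded.}
\end{equation}
In particular $r<k$ and $r'>0$.

Let $\rho_0>0$ be small and choose $\delta>0$ with $(e^\delta-1)R<\rho_0/2$. We introduce the two maps $f_+=e^{\delta}f$ and $f_-=e^{-\delta}f$.

\begin{df}
Let $\rho\in[\rho_0/2,\rho_0]$. A \emph{$\rho$-chain} is a sequence of points $x_j\in N$, together with signs $\omega_j\in\{+,-\}$, such that the jumps
$$e_j=x_j-f_{\omega_j}(x_{j-1})$$
satisfy $|e_j|<\rho$. A \emph{$\rho$-loop} is a periodic $\rho$-chain. We denote by $C_\rho$ the union of the $\rho$-loops through $c$. Along a chain we write $A_j=Df_{\omega_j}(x_{j-1})$ and $A_{i,j}=A_j\cdots A_{i+1}$. A loop of period $m$ is \emph{hyperbolic of index $s$} if $A_{0,m}$ has $s$ eigenvalues of modulus $>1$ and $k-s$ eigenvalues of modulus $<1$.
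\end{df}

A point belongs to $C_\rho$ if and only if there are $\rho$-chains from $c$ to it and from it to $c$. Hence every finite $\rho$-chain in $C_\rho$ is part of a $\rho$-loop in $C_\rho$. A pseudo-orbit of $f$ in $N$ with small enough jumps is a $\rho$-chain for any choice of signs, so $C\subset C_\rho$.

Conversely, a $\rho$-chain is a $2\rho_0$-pseudo-orbit of $f$. By Lemma \ref{usc}, if $\rho_0$ is small enough, then $C_\rho\subset\inte N$ and (D3) applies, for both splittings, to every $\rho$-loop in $C_\rho$. We assume this from now on, and we denote the two families of projections by $\Pi_j$ and $\Pi_j'$.

\begin{lemma}\label{connect}
Let $\rho'<\rho''$ be in $[\rho_0/2,\rho_0]$. There is an integer $\ell$ such that any point of $C_{\rho'}$ is joined to any other by a $\rho''$-chain in $C_{\rho'}$ with at least one and at most $\ell$ steps.
\end{lemma}

\begin{proof}
Partition $N$ into $\ell$ cells of diameter less than $\rho''-\rho'$. Take a $\rho'$-chain $(y_i)$ in $C_{\rho'}$ joining the two points through $c$. From $y_i$, jump directly to the last point of the chain which lies in the cell of $y_{i+1}$. Starting from $y_0$, this procedure enters each cell at most once, and its jumps are smaller than $\rho''$.
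\end{proof}

\subsection{Choice of the parameter $\rho$}

\begin{notation}
We put
$$a_n(\rho)=\sup\log\sigma_{r+1}(A_{0,n}),\qquad b_n(\rho)=\sup\log\sigma_{r'}(A_{0,n})^{-1}.$$
Both suprema are over the $\rho$-chains $x_0,\dots,x_n$ in $C_\rho$. All signs are $+$ in the first one, and all signs are $-$ in the second one.
\end{notation}

\begin{lemma}\label{rates}
The limits $a(\rho)=\lim a_n(\rho)/n$ and $b(\rho)=\lim b_n(\rho)/n$ exist. They are finite, non-decreasing in $\rho$, and at least $\delta$.
\end{lemma}

\begin{proof}
Complete a chain into a loop. We have $A_{0,n+n'}\Pi_0=(A_{n,n+n'}\Pi_n)(A_{0,n}\Pi_0)$, so Lemma \ref{sing} gives $a_{n+n'}\le a_n+a_{n'}+2\log K_1$. Thus the limit exists, and it is clearly finite and non-decreasing in $\rho$.

Since $E$ is not uniformly contracted, for every $n$ there is $y\in C$ with $\|Df^n|E(y)\|\ge1$. Then $\sigma_{r+1}(Df^n(y))\ge1/K_1$. The orbit of $y$ is a $\rho$-chain with signs $+$, for which $A_{0,n}=e^{\delta n}Df^n(y)$. Hence $a(\rho)\ge\delta$. The proof for $b$ is symmetric.
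\end{proof}

\begin{notation}\label{choice}
A monotone function has at most countably many discontinuities. We fix $\rho\in(\rho_0/2,\rho_0)$ at which both functions are continuous, and we put $a=a(\rho)$, $b=b(\rho)$ and $\eta=\delta/8$. We then fix $\rho_0/2<\rho'<\rho''<\rho$ such that $a(\rho')>a-\eta$ and $b(\rho')>b-\eta$.
\end{notation}

\section{Construction of a hyperbolic loop}

This section is devoted to the following result.

\subsection{Statement}

\begin{prop}\label{key}
Under assumption \eqref{hyp}, the set $C_\rho$ contains a hyperbolic $\rho$-loop whose index $s$ satisfies $r<s<r'$. In particular $r'\ge r+2$.
\end{prop}

\subsection{The function $\Phi$}

\begin{notation}
For $e\in\C^k$ with $|e|<\rho$, we put $B(e)=-\log(1-|e|^2/\rho^2)\ge0$. Let $B_0$ be the value of $B$ for $|e|=\rho''$, and let $\mu=3(R^2+B_0)/\eta$.
\end{notation}

Let $n$ be a large integer; none of the constants below depends on $n$. By Notation \ref{choice}, there are two $\rho'$-chains of length $n$ in $C_{\rho'}$, one with signs $+$ and $\log\sigma_{r+1}\ge(a-\eta)n$, the other with signs $-$ and $\log\sigma_{r'}^{-1}\ge(b-\eta)n$. Using Lemma \ref{connect} twice, we join them into a $\rho''$-loop $x^*$ in $C_{\rho'}$ of period $m$, with $2n<m\le3n$. The first chain occupies the times $[0,n]$ and the second one the times $[n_1,n_2]$, where $n_2=n_1+n$.

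\begin{df}
Let $X\subset(\C^k)^{\Z/m\Z}$ be the set of $\rho$-loops in $C_\rho$ with the same signs as $x^*$. For $x\in X$ we put
$$\alpha(x)=\log\|A_{0,n}\Pi_0\|,\qquad\beta(x)=\log\|A_{n_1,n_2}^{-1}(I-\Pi'_{n_2})\|,$$
and we define $\Phi$ on $X$ by \eqref{Phi}, the sums being over one period.
\end{df}

\begin{lemma}\label{max}
The set $X$ is open, $\alpha$ and $\beta$ are continuous and plurisubharmonic on $X$, and $\Phi$ attains its maximum on $X$.
\end{lemma}

\begin{proof}
Let $x\in X$ and let $y$ be close to $x$. Then $y_j\in N$, because $x_j\in\inte N$, and $y$ is a $\rho$-loop. Moreover $x_{j-1},y_j,x_{j+1}$ is a $\rho$-chain, so $y_j\in C_\rho$. Thus $X$ is open. The same three-term chain shows that a point $y\in\overline X$ all of whose jumps are smaller than $\rho$ belongs to $X$.

For $x\in X$, the splitting $E_j\oplus F_j$ is periodic by uniqueness. Applying (D3) to multiples of the period, we see that every eigenvalue of $A_{j,j+m}$ on $E_j$ has smaller modulus than every eigenvalue on $F_j$. So $\Pi_j$ is the spectral projection for the $k-r$ eigenvalues of smallest modulus, and it depends holomorphically on $x$. The same holds for $\Pi'_j$. Hence $\alpha$ and $\beta$ are logarithms of norms of non-vanishing holomorphic maps.

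Finally, $\Phi+\sum B(e_j)$ is bounded above. On $\{\Phi\ge\Phi(x^*)\}$ the numbers $|e_j|$ thus stay away from $\rho$. By the first paragraph, this set is a compact subset of $X$.
\end{proof}

From now on, $x$ is a point where $\Phi$ is maximal, and $e_j$, $A_j$ refer to $x$.

\begin{lemma}\label{large}
For large $n$ we have $\alpha(x)\ge4\eta n$, $\beta(x)\ge4\eta n$ and $\sum_jB(e_j)\le5\mu\eta n$.
\end{lemma}

\begin{proof}
By Lemma \ref{sing}, $\Phi(x^*)\ge-3nB_0+\mu(a+b-2\eta)n$. Since $\sum|x_j|^2\le3nR^2$, the inequality $\Phi(x)\ge\Phi(x^*)$ and the choice of $\mu$ give
$$\alpha(x)+\beta(x)-\frac1\mu\sum_jB(e_j)\ge(a+b-3\eta)n.$$
By Lemmas \ref{sing} and \ref{rates}, $\alpha(x)\le(a+\eta)n$ and $\beta(x)\le(b+\eta)n$ for large $n$. This yields the bound on $\sum B(e_j)$, as well as $\alpha(x)\ge(a-4\eta)n$ and $\beta(x)\ge(b-4\eta)n$. We conclude since $a,b\ge8\eta$.
\end{proof}

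\subsection{Hyperbolicity of the maximum}

\begin{notation}
Let $\Gamma\ge2$ bound $\|Df_\pm\|$ and $\|(Df_\pm)^{-1}\|$ on $N$. We put
$$\theta=\min(1,\eta/\log\Gamma),\qquad M=\rho^{-2}\exp(10\mu\eta/\theta).$$
A time $j\in\Z$ is \emph{good} if $B(e_j)\le5\mu\eta/\theta$, and \emph{bad} otherwise. By Lemma \ref{large}, each period contains at most $\theta n$ bad times, hence at least $n$ good times. We list the good times as an increasing sequence $(t_i)_{i\in\Z}$. A \emph{solution} is a sequence $(v_j)_{j\in\Z}$ in $\C^k$ with $v_j=A_jv_{j-1}$ for all $j$.
\end{notation}

\begin{lemma}\label{levi}
Let $(v_j)$ be a solution and let $t<t'<t+m$ be two good times. Then
$$\sum_{t\le j<t'}|v_j|^2\le M\big(|v_t|^2+|v_{t'}|^2\big).$$
\end{lemma}

\begin{proof}
Let $w\in(\C^k)^{\Z/m\Z}$ and restrict $\Phi$ to the complex line $\zeta\mapsto x+\zeta w$. The function $\alpha+\beta$ satisfies the sub-mean value inequality, and $\Phi$ is maximal at $\zeta=0$. So the mean of the smooth function $\sum|x_j|^2-\sum B(e_j)$ on small circles is at most its value at $0$. Its Laplacian at $0$ is therefore non-positive.

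The map $e_j$ is holomorphic, with derivative $w_j-A_jw_{j-1}$ in the direction $w$. The Levi form of $B$ at $e$, applied to a vector $u$, is
$$\frac{|u|^2}{\rho^2-|e|^2}+\frac{|\langle u,e\rangle|^2}{(\rho^2-|e|^2)^2}\le\rho^{-2}\exp(2B(e))\,|u|^2.$$
We obtain
$$\sum_j|w_j|^2\le\sum_j\rho^{-2}\exp(2B(e_j))\,|w_j-A_jw_{j-1}|^2.$$
Take $w_j=v_j$ for $t\le j<t'$ and $w_j=0$ for $t'\le j<t+m$. Then $w_j-A_jw_{j-1}$ equals $v_t$ for $j=t$, equals $-v_{t'}$ for $j=t'$, and vanishes otherwise.
\end{proof}

\begin{lemma}\label{convex}
There is an integer $q$, depending only on $M$, such that for $n>2q$ every solution satisfies
$$u_{i-q}+u_{i+q}\ge3u_i\quad\text{for all }i\in\Z,\qquad\text{where }u_i=|v_{t_i}|^2.$$
\end{lemma}

\begin{proof}
Choose $q$ with $(1+1/M)^{q-1}\ge3M$, and put $\Sigma_l=\sum_{|h|<l}u_{i+h}$. For $1\le l\le q$ we have $t_{i+l}<t_{i-l}+m$, so Lemma \ref{levi} gives
$$\Sigma_l\le M(u_{i-l}+u_{i+l})=M(\Sigma_{l+1}-\Sigma_l).$$
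Since $\Sigma_1=u_i$, we get $\Sigma_q\ge3Mu_i$. We conclude with the case $l=q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{convex}, a bounded solution satisfies $3\sup u_i\le2\sup u_i$, so it is zero. Hence $A_{0,m}$ has no eigenvalue of modulus $1$, and the loop $x$ is hyperbolic. Let $s$ be its index.

Let $(v_j)$ be a solution which tends to $0$ as $j\to+\infty$. Each sequence $(u_{i+lq})_{l\in\Z}$ is convex and tends to $0$, so it is non-increasing. Let $t_i$ be the first good time in $[0,n]$, and let $l$ be maximal with $t_{i+lq}\le n$. Then $|v_{t_{i+lq}}|\le|v_{t_i}|$. Together, the intervals $[0,t_i)$ and $(t_{i+lq},n]$ contain at most $\theta n$ bad times and fewer than $q$ good times. Therefore
\begin{equation}\label{stable}
|v_n|\le\Gamma^{q+\theta n}|v_0|\le\Gamma^q\exp(\eta n)\,|v_0|.
\end{equation}

Suppose that $s\le r$. Then the $k-r$ eigenvalues of smallest modulus lie in the open unit disk, so \eqref{stable} holds for every $v_0\in E_0$. This gives $\alpha(x)\le\log(K\Gamma^q)+\eta n$, which contradicts Lemma \ref{large} for large $n$. Hence $s>r$.

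Symmetrically, a solution which tends to $0$ as $j\to-\infty$ satisfies $|v_{n_1}|\le\Gamma^q\exp(\eta n)|v_{n_2}|$. If $s\ge r'$, this applies to every $v_{n_2}\in F'_{n_2}$, and it contradicts $\beta(x)\ge4\eta n$. Hence $s<r'$.
\end{proof}

\section{Initial tangency}\label{initial}

\subsection{Setting}\label{set4}

Let $0<\varepsilon<1$. A \emph{path} from $x_0$ to $x_n$ is a sequence $f_1,\dots,f_n$ of $\varepsilon$-perturbations such that $x_0$ and the points $x_j=f_j(x_{j-1})$ lie in $\inte N$. We identify it with the composition $T=f_n\circ\dots\circ f_1$. After a small enough change of $x_0$ and of the affine parts of the $f_j$, we still have a path.

We take $\rho_0<\varepsilon/4$. Then each step of a $\rho$-chain is realized by the $\varepsilon/2$-perturbation $z\mapsto f_{\omega_j}(z)+e_j$. In Sections 4 and 5 we assume:
\begin{equation}\label{hyp2}
\begin{gathered}
C_\rho\text{ contains a hyperbolic $\rho$-loop of index }s,\\
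\text{and there is no dominated splitting of index $s$ over }C.
\end{gathered}
\end{equation}
In particular $0<s<k$. Let $p$ be a point of this loop and let $g$ be the path from $p$ to $p$ which realizes it. Then $p$ is a saddle fixed point of $g$. We denote by $E^u_p$, $E^s_p$ its invariant subspaces and by $W^u_\loc$, $W^s_\loc$ its local invariant manifolds.

\subsection{Loss of transversality}

The next proof is Ma\~n\'e's argument \cite{M2}, carried out along chains.

\begin{lemma}\label{linear}
There is a path $T$ from $p$ to $p$ such that $DT_p(E^u_p)\cap E^s_p\ne\{0\}$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\kappa\in(0,1)$ so small that the following \emph{modification at time $j$} turns an $\varepsilon/2$-perturbation into an $\varepsilon$-perturbation: compose $f_j$ on the left with the affine map which fixes $x_j\in N$ and has linear part $J$, where $\|J-I\|\le\kappa$.

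Let $y\in C$ and $n\ge1$. Consider a path of $\varepsilon/2$-perturbations which follows a $\rho$-chain from $p$ to $f^{-n}(y)$, then follows $f$ up to $f^n(y)$, then follows a $\rho$-chain back to $p$. At its point $x_j$, let $U_j$ be the image of $E^u_p$ and let $S_j$ be the preimage of $E^s_p$. By assumption $U_j\oplus S_j=\C^k$.

If a vector $u\neq0$ satisfies $\mathrm{dist}(u,S_j)\le\kappa|u|$, then a modification of rank at most one at time $j$ sends $u$ into $S_j$. So this never happens for $u\in U_j$. Consequently the projection $P_j$ onto $S_j$ along $U_j$ has norm at most $2/\kappa$.

Put $\gamma=\kappa^2/2$ and choose $q$ with $\gamma(1+\gamma)^{q-1}\ge2+2/\kappa$. Let $[i,i+q]$ be an interval of times along which the path follows $f$. Suppose that two unit vectors $u\in U_i$ and $w\in S_i$ satisfy $|Df^qw|\ge\frac12|Df^qu|$. We modify the path by $I+\gamma\langle\cdot,u\rangle w$ at time $i$, and by $I+\gamma P_j$ at the times $i<j<i+q$. At time $i+q$, the vector $u$ has become
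$$u'=Df^qu+\gamma(1+\gamma)^{q-1}Df^qw.$$
By the choice of $q$, we have $\mathrm{dist}(u',S_{i+q})\le|Df^qu|\le\kappa|u'|$. A last modification at time $i+q$ sends $u'$ into $S_{i+q}$, against our assumption.

Thus $\|Df^q|S_i\|\le\frac12\mathbf m(Df^q|U_i)$, with $q$ independent of $y$ and $n$. We let $n\to\infty$ and extract a limit. The bound on $P_j$ ensures that we get a splitting along the orbit of $y$, and it satisfies \eqref{dom}. By (D1), there is a dominated splitting of index $s$ over $C$. This contradicts \eqref{hyp2}.
\end{proof}

\subsection{Making the tangency quadratic}

\begin{df}\label{quad}
Let $W$ and $W'$ be complex submanifolds of complementary dimensions through a point $z$, with $T_zW\cap T_zW'=\C v$ for some $v\neq0$. Let $\xi\ne0$ be a linear form vanishing on $T_zW+T_zW'$. Take holomorphic curves $\gamma_1$ in $W$ and $\gamma_2$ in $W'$ passing through $z$ at time $0$ with velocity $v$. The number $\xi(\gamma_1''(0)-\gamma_2''(0))$ does not depend on these curves. We call it the \emph{contact coefficient}. The tangency is \emph{quadratic} if it is non-zero.
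\end{df}

For $z,v\in\C^k$ we put $Q_z(v)=Df_z^{-1}D^2f_z(v,v)$. This quadratic map is unchanged if $f$ is replaced by $L\circ f$ with $L$ affine.

\begin{lemma}\label{nonflat}
For $z$ in a dense subset of $\C^k$, there is a vector $v$ with $Q_z(v)\notin\C v$.
\end{lemma}

\begin{proof}
Otherwise $Q_z(v)\wedge v=0$ for all $z$ and $v$, by analytic continuation. The curve $t\mapsto f(z+tv)$ then has constant direction, so it is an injective entire map into a line. It is therefore affine. Thus $D^2f=0$ and $Df$ is constant. Now $Dg_p$ is a scalar multiple of a power of $Df$, so $Df$ has $s$ eigenvalues of larger modulus than all the others. This gives a dominated splitting of index $s$, against \eqref{hyp2}.
\end{proof}

\begin{prop}\label{fold}
There is a path $T$ from $p$ to $p$ such that $T(W^u_\loc)$ and $W^s_\loc$ have a quadratic tangency at $p$.
\end{prop}

\begin{proof}
Let $T=f_n\circ\dots\circ f_1$ be given by Lemma \ref{linear}. Composing with $g$, we may assume $n\ge3$. A small modification at time $n$ makes $DT_p(E^u_p)\cap E^s_p$ a line. We can also move $x_1$ slightly, by composing $f_1$ with a translation and $f_2$ with an affine map, without changing $x_2$ or the differentials along the path. So we may assume that $Q=Q_{x_1}$ is as in Lemma \ref{nonflat}.

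Let $v$ and $\xi$ be as in Definition \ref{quad}. Let $v_1$ and $\xi_1$ be their pull-backs to $x_1$ by the differential of $f_n\circ\dots\circ f_2$. We have $\xi_1(v_1)=0$. Put $D=Df_2(x_1)$. For $J$ close to $I$, we modify the path by $J$ at time $1$ and by $DJ^{-1}D^{-1}$ at time $2$. This does not change $DT_p$. Consider a curve which reaches $x_1$, before the first modification, with velocity $v_1$ and acceleration $w$. After the second modification, it has velocity $Dv_1$ and acceleration
$$Dw+DJ^{-1}Q(Jv_1).$$
So the contact coefficient of the new path is $c_0+\xi_1(J^{-1}Q(Jv_1))$, where $c_0$ does not depend on $J$.

Suppose that it vanishes for all $J$ near $I$. The second term is then constant and homogeneous of degree $1$ in $J$, so it vanishes on $\mathrm{GL}_k(\C)$. But $(Jv_1,\xi_1J^{-1})$ runs over all pairs made of a non-zero vector and a non-zero form vanishing on it. Hence $Q(u)\in\C u$ for every $u$, a contradiction.
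\end{proof}

\section{Mechanism to get a homoclinic tangency}

If we repeat the path $T$ periodically, the orbit of $p$ goes through the tangency and need not remain a saddle. We therefore need a second, transverse, passage to carry the periodic orbit.

\subsection{Two intersection points}

We choose local coordinates in which $W^u_\loc$ and $W^s_\loc$ are the two factors of a small polydisk $\mathbb B$ centered at $p$. We take $\mathbb B$ so small that $g$ is a path from each of its points. A \emph{horizontal graph} is a holomorphic graph over $W^u_\loc$ in $\mathbb B$, and a \emph{vertical graph} is one over $W^s_\loc$.

We use the Inclination Lemma \cite[Proposition 6.2.23]{KH} in the following form. Let $D$ be a small disk of dimension $s$ which meets $W^s_\loc$ transversally at one point. For large $n$, the points $g^n(z)$ with $z\in D$ and $z,g(z),\dots,g^n(z)\in\mathbb B$ form a horizontal graph $g^n_\#D$. It tends to $W^u_\loc$ as $n\to\infty$, uniformly for disks close to $D$. We define vertical graphs $g^{-n}_\#D$ in the same way.

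\begin{prop}\label{two}
There are an $\varepsilon$-composition $S$ and two distinct points $y_1,y_2\in W^u_\loc$ such that:
\begin{enumerate}
\item $S$ is a path from $y_i$ to a point $z_i\in W^s_\loc$, for $i=1,2$;
\item $S(W^u_\loc)$ and $W^s_\loc$ have a quadratic tangency at $z_1$ and are transverse at $z_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be given by Proposition \ref{fold}, with its form $\xi$. Choose a vector $\nu$ with $\xi(\nu)\ne0$ and put $T_t=T+t\nu$. Fix a small $t_0\ne0$. By Proposition \ref{unfold}, $T_{t_0}(W^u_\loc)$ meets $W^s_\loc$ transversally at two points near $p$. For large $n$, the set $g^n\circ T_{t_0}(W^u_\loc)$ thus contains two disjoint horizontal graphs $\Delta_1$ and $\Delta_2$, as close to $W^u_\loc$ as we want.

By Proposition \ref{unfold} again, there is a small $t_i$ such that $T_t(\Delta_i)$ has a quadratic tangency with $W^s_\loc$ near $p$ for $t=t_i$, and two transverse intersections for the other small values of $t$. If $t_1\ne t_2$, we take $S=T_{t_1}\circ g^n\circ T_{t_0}$.

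Suppose that $t_1=t_2$. The two points of tangency $w_1$ and $w_2$ are distinct, because $\Delta_1\cap\Delta_2=\emptyset$. Their forms $\xi_1$ and $\xi_2$ can be taken close to $\xi$, so $\xi_i(\nu)\neq0$. Let $Y$ be an affine map with $Y(w_1)=0$ and $Y(w_2)=\nu$. Replace $T_t$ by $(\mathrm{id}+\tau Y)\circ T_t$ with $\tau$ small. The tangencies now occur at parameters $t_i(\tau)$ and at points
$$w_i(\tau)=(\mathrm{id}+\tau Y)\big(\zeta_i(\tau)+t_i(\tau)\nu\big),\qquad w_i(\tau)\in W^s_\loc,\quad\zeta_i(\tau)\in T(\Delta_i),$$
all holomorphic in $\tau$. We differentiate at $\tau=0$ and apply $\xi_i$, which vanishes on $w_i'(0)$ and $\zeta_i'(0)$. This gives $\xi_i(Y(w_i))+t_i'(0)\xi_i(\nu)=0$, that is, $t_1'(0)=0$ and $t_2'(0)=-1$. So $t_1(\tau)\ne t_2(\tau)$ for small $\tau\ne0$, and we conclude as before.
\end{proof}

\subsection{Closing the path}

\begin{prop}\label{closing}
Under assumption \eqref{hyp2}, some $\varepsilon$-composition has a confined saddle fixed point with a confined point of quadratic homoclinic tangency.
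\end{prop}

\begin{proof}
Let $S$ be given by Proposition \ref{two}. Let $\nu$ be a vector on which the form of the tangency at $z_1$ does not vanish. For $t$ in a small disk and $n$ large, we put $S_t=S+t\nu$ and $G_t=g^n\circ S_t$. We apply the Birkhoff--Smale construction to the transverse point $z_2$.

Consider the two graph transforms
$$\Delta\longmapsto g^n_\#\big(S_t(\Delta)\text{ near }z_2\big),\qquad\Delta\longmapsto g^{-n}_\#\big(S_t^{-1}(\Delta)\text{ near }y_2\big).$$
The first acts on horizontal graphs near $W^u_\loc$, and the second on vertical graphs near $W^s_\loc$. Each is holomorphic on a fixed ball of a space of bounded holomorphic maps, and sends it into a concentric ball whose radius tends to $0$ as $n\to\infty$. By the Cauchy estimates, they are contractions of a smaller ball. Their fixed points $\Delta^u_t$ and $\Delta^s_t$ depend holomorphically on $t$. They tend to $W^u_\loc$ and $W^s_\loc$ as $n\to\infty$, uniformly in $t$.

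Near $y_2$, the manifolds $\Delta^u_t$ and $S_t^{-1}(\Delta^s_t)$ meet transversally at a single point $p_t$. By the definition of the graph transforms, $G_t(p_t)$ is again such an intersection point, so $G_t(p_t)=p_t$. Moreover $G_t^{-1}$ sends $\Delta^u_t$ into a relatively compact part of itself, and $G_t$ does the same to $S_t^{-1}(\Delta^s_t)$. By the Schwarz Lemma, $p_t$ is a saddle and
$$\Delta^u_t\subset W^u(p_t),\qquad S_t^{-1}(\Delta^s_t)\subset W^s(p_t).$$

For large $n$, Proposition \ref{unfold} provides a small $t$ such that $S_t(\Delta^u_t)$ and $\Delta^s_t$ have a quadratic tangency near $z_1$. Its preimage under $S_t$ is a homoclinic tangency for $p_t$, located near $y_1$. The orbit of this point and the orbit of $p_t$ are made of passages through $S_t$ starting near $y_1$ or $y_2$, and of passages through $g$ starting in $\mathbb B$. So both points are confined.
\end{proof}

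\section{Proof of the main results}

\begin{proof}[Proof of the Splitting Theorem]
Among the dominated splittings $E\oplus F$ over $C$ with $F$ uniformly expanded, take the one with largest index $r$. Among the dominated splittings $E'\oplus F'$ with $E'$ uniformly contracted, take the one with smallest index $r'$. They exist because trivial splittings are allowed. Since $C$ is not hyperbolic, assumption \eqref{hyp} holds. Proposition \ref{key} gives $r'\ge r+2$. By (D2), the bundles $E^s=E'$, $E^c=E\cap F'$ and $E^u=F$ form a dominated splitting, with $\dim E^c=r'-r\ge2$.

Suppose that there is a dominated splitting $E''\oplus F''$ of index $r''$, with $r<r''<r'$. By the choice of $r$ and $r'$, the bundle $F''$ is not uniformly expanded and $E''$ is not uniformly contracted. Proposition \ref{key}, applied to two copies of this splitting, gives $r''\ge r''+2$. So no such splitting exists. In particular $E^c$ has no non-trivial dominated splitting.
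\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose first that $\RR$ is not hyperbolic. Then some chain class $C$ is not hyperbolic. Indeed, a hyperbolic class has a neighborhood whose maximal invariant set is hyperbolic, and by Lemma \ref{usc} this set contains all points of $\RR$ near the class. If all classes were hyperbolic, then $\RR$ would be covered by finitely many hyperbolic sets.

Let $r$ and $r'$ be as in the previous proof, and let $\varepsilon\in(0,1)$. We apply Proposition \ref{key} with $\rho_0<\varepsilon/4$. It gives a hyperbolic loop in $C_\rho$ of index $s$, with $r<s<r'$. We have just seen that $C$ has no dominated splitting of index $s$. So \eqref{hyp2} holds, and Proposition \ref{closing} gives (2).

Suppose now that $\RR$ is hyperbolic and that (2) holds. Let $(x_j)_{j\in\Z}$ be the orbit of the point of tangency under the periodic sequence $(f_j)$. It is an $O(\varepsilon)$-pseudo-orbit of $f$ in $N$, asymptotic in both directions to the same periodic orbit. So each $x_j$ lies on a periodic $O(\varepsilon)$-pseudo-orbit in $N$, and is close to $\RR$ by Lemma \ref{usc}. For small $\varepsilon$, the cone field criterion shows that the equation $v_j=Df_j(x_{j-1})v_{j-1}$ has no non-zero bounded solution. But a vector tangent to both invariant manifolds gives such a solution. This is a contradiction.
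\end{proof}

\begin{proof}[Proof of Corollaries 1 and 2]
The first assertion of Corollary 1 is Proposition \ref{key} applied to two equal splittings. Next, let $E_1\oplus L\oplus E_2$ be a dominated splitting where $L$ is a line bundle, neither uniformly contracted nor uniformly expanded. Then $(E_1\oplus L)\oplus E_2$ and $E_1\oplus(L\oplus E_2)$ satisfy \eqref{hyp} with $r'=r+1$. This contradicts Proposition \ref{key}.

For Corollary 2, take for $N$ a ball containing all bounded orbits in its interior. A heterodimensional cycle lies in a single chain class, and a hyperbolic class has constant index. So in both cases the class is not hyperbolic. The result follows from Corollary 1 and the Main Theorem.
\end{proof}

\appendix

\section{Unfolding a quadratic tangency}

Let $W$ and $W'$ have a quadratic tangency at $z$, with form $\xi$, and let $\nu$ be a vector with $\xi(\nu)\ne0$. Near $z$, write $W$ as the image of an embedding $\varphi$ of a ball of $\C^s$ with $\varphi(0)=z$. Write $W'=\{h=0\}$, where $h$ is a submersion to $\C^s$.

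\begin{propo}\label{unfold}
Let $\varphi_t$ and $h_t$ be holomorphic families, uniformly close to $\varphi+t\nu$ and $h$ for $t$ in a fixed disk centered at $0$. Let $W_t$ and $W'_t$ be the corresponding manifolds. Then, in a fixed smaller disk, there is a unique $t_*$ such that $W_{t_*}$ and $W'_{t_*}$ are tangent near $z$. This tangency is quadratic. For the other values of $t$ in this disk, the two manifolds meet near $z$ at two points, transversally. The parameter $t_*$ and the point of tangency tend to $0$ and $z$ with the size of the perturbation, and depend holomorphically on any additional parameter.
\end{propo}

\begin{proof}
The intersection points are the zeros of $H(u,t)=h_t(\varphi_t(u))$. Consider first the unperturbed family. After linear changes of coordinates, $D_uH(0,0)=\mathrm{diag}(0,1,\dots,1)$. We solve the last $s-1$ equations for $u_2,\dots,u_s$, and we are left with one equation $\chi(u_1,t)=0$. At the origin we have $\chi=\partial_{u_1}\chi=0$. We have $\partial^2_{u_1}\chi\ne0$ because the tangency is quadratic, and $\partial_t\chi\ne0$ because $\xi(\nu)\ne0$.

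Hence $\chi(\cdot,t)$ has two zeros near $0$, counted with multiplicity, and a single critical point, which is non-degenerate. The critical value is a holomorphic function of $t$ with a simple zero at $0$. By the Implicit Function Theorem and Rouch\'e's Theorem, this description persists under perturbation, the simple zero moving to a point $t_*$. Tangencies correspond exactly to double zeros of $\chi(\cdot,t)$, which proves the result.
\end{proof}

\end{document}
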